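\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\B}{\mathcal B}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Blow-up for irreducible multidimensional FBSDEs\\ with superquadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Superquadratic systems of BSDEs are known to be globally solvable when the generator is diagonal in suitable linear coordinates. We prove a converse. For every polynomial generator of degree at least three whose leading part is irreducible, there is a Markovian system, with Brownian forward process and bounded Lipschitz data, that has no solution with bounded control process. For path-dependent terminal values the same holds for every growth exponent $p>2$, and the generator need not be polynomial. Irreducibility is a generic property. As consequences, a completely reducible homogeneous generator is globally solvable if and only if it is diagonal, and a homogeneous system of two equations of degree three or four if and only if it is triangular.
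\end{abstract}

\noindent\textbf{Keywords:} Markovian FBSDE, superquadratic growth, global solvability, gradient blow-up.\\
\textbf{MSC 2020:} 60H10, 60H07, 35K58, 35B44.

\section{Introduction}

For independent Brownian motions $W$ and $B$, consider the system
\begin{equation}\label{fbsde}
\begin{cases}
X_t=\int_0^t\sigma_s\,dW_s+\int_0^t\bar\sigma_s\,dB_s,\\[2pt]
Y_t=h(X_T)+\int_t^T\big(g(Z_s)+f_s(X_s)\big)ds-\int_t^TZ_s\,dW_s-\int_t^T\bar Z_s\,dB_s,
\end{cases}
\end{equation}
where $Y$ takes values in $\R^l$ and $g$ grows faster than quadratically. Kupper, Luo and Tangpi \cite{KLT} proved that such systems have a unique solution with bounded $Z$ on short time intervals. They obtained global solutions when, after a linear change of coordinates, the $i$-th component of $g$ depends only on the $i$-th row of $Z$. This raises the question of which other systems are globally solvable. We show that no genuinely coupled one is.

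Call $g$ irreducible if no linear change of coordinates turns some, but not all, of the equations into a closed subsystem. Theorem \ref{thm:markov} states that, for $l\ge2$, \emph{every} polynomial $g$ of degree at least three with irreducible leading part admits data for which $Z$ blows up. These data satisfy all hypotheses of the global theorem of \cite{KLT} other than diagonality. Theorem \ref{thm:path} gives the corresponding result for all growth exponents $p>2$ when the terminal value is path-dependent. Neither a maximum principle for $Y$, nor convexity, nor weakness of the coupling prevents the blow-up.

The mechanism is the following. Where $Z$ is large and almost constant, small perturbations obey a first-order system whose matrices are Jacobians of $g$, and $\sigma$ selects which matrix acts in which direction. Irreducibility lets us steer this system so that it amplifies a perturbation in the supremum norm, either by parametric resonance or by dispersive focusing. We give the perturbation a very large derivative in a direction in which $W$ does not move $X$. Turning $\sigma$ into that direction produces a much larger $Z$ on a smaller set, and the step is repeated. Superquadratic growth makes diffusion negligible during each step and keeps $Y$ bounded.

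Boundedness of $Z$ is the appropriate solution class here. Delbaen, Hu and Bao \cite{DHB} showed that a scalar convex superquadratic BSDE with one bounded solution has infinitely many. By contrast, Cheridito and Nam \cite{CN} proved existence and uniqueness with bounded $Z$ for scalar equations whose terminal value has a bounded Malliavin derivative. See also \cite{Richou} for scalar equations and \cite{HL} for diagonal systems. In the quadratic case many coupled systems are globally solvable; see \cite{LSU,XZ,Jackson} and the recent works \cite{FHT,Wang}. The counterexamples known to us concern particular quadratic generators: $Y$ explodes in \cite{FdR}, and $Z$ explodes in an example of \cite{Nam16} based on the harmonic map flow. The preprint \cite{Nam19} announces global well-posedness for a class of superquadratic systems. We have not checked its hypotheses, but by Theorem \ref{thm:path} no such result can cover one of the generators considered here for all bounded Lipschitz terminal values.

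Several ideas in the proofs come from elsewhere. A cascade of layers, each seeded by a force and amplified by its predecessor, is the method of C\'ordoba and Mart\'inez-Zoroa \cite{CMZ1,CMZ2} for fluid equations. High-order approximations along a nearly most unstable mode go back to Grenier \cite{Grenier}. The link between non-commuting coefficients and the failure of $L^\infty$ bounds is due to Brenner \cite{Brenner}; see also \cite{GR}, and see \cite{CM} for resonance caused by time-dependent coefficients. Terminal values defined by running the equation forwards appear in \cite{DHB}.

Section \ref{sec:main} states the results. Section \ref{sec:linear} contains the linear amplification lemma. Sections \ref{sec:path} and \ref{sec:markov} treat the path-dependent and the Markovian problem.

\section{Main results}\label{sec:main}

Fix $T>0$. The Brownian motions $W$ and $B$ have dimensions $d$ and $m$, and we use their augmented filtration. Solutions are adapted and square integrable in the usual sense. Matrices carry the operator norm, $\|\cdot\|$ is the supremum norm, and $\langle x\rangle=(1+|x|^2)^{1/2}$. If $g$ is locally Lipschitz, then on each interval $[t,T]$ there is at most one solution with bounded $Z$. This follows by truncating $g$ and applying \cite{PP}.

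For $g\in C^1(\R^{l\times d};\R^l)$, let $\partial_jg(z)\in\R^{l\times l}$ be the Jacobian with respect to the $j$-th column of $z$. A subspace of $\R^l$ is \emph{invariant} if it is preserved by all the matrices $\partial_jg(z)$. We call $g$
\begin{itemize}
\item \emph{irreducible} if $\{0\}$ and $\R^l$ are the only invariant subspaces;
\item \emph{completely reducible} if $\R^l$ is a direct sum of minimal invariant subspaces;
\item \emph{diagonal}, respectively \emph{triangular}, if for some invertible $\Gamma$ and all $i$, the $i$-th component of $\Gamma g(\Gamma^{-1}z)$ depends only on row $i$, respectively rows $1,\dots,i$, of $z$.
\end{itemize}
We use the following conditions.
\begin{enumerate}[leftmargin=40pt]
\item[(A1)] $g$ is $C^1$ and, for some $p>2$, the functions $g_\lambda(z):=\lambda^{-p}g(\lambda z)$ converge in $C^1$ on compact sets to a function $g_0$ as $\lambda\to\infty$. Thus $g_0$ is positively homogeneous of degree $p$.
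\item[(A1$'$)] $g$ is a polynomial of degree $p\ge3$, and $g_0$ is its part of degree $p$.
\item[(A2)] $l\ge2$ and $g_0$ is irreducible.
\item[(A3)] $\sigma:[0,T]\to\R^{m\times d}$ is continuous, $|\sigma_t|\le1$, and $\bar\sigma_t=\varepsilon(I-\sigma_t\sigma_t^*)^{1/2}$ with $\varepsilon\in\{0,1\}$. The function $h$ and all its derivatives are bounded. The function $f$ is continuous, bounded, and Lipschitz in $x$ uniformly in $t$.
\end{enumerate}
For $\varepsilon=1$ the process $X$ is a standard Brownian motion, and for $\varepsilon=0$ the noise $B$ plays no role. We write $a_t=\sigma_t\sigma_t^*+\bar\sigma_t\bar\sigma_t^*$.

\begin{theorem}\label{thm:markov}
Assume \emph{(A1$'$)} and \emph{(A2)}, and let $\varepsilon\in\{0,1\}$, $r\ge1$ and $\eta>0$. Then there are $m$ and data satisfying \emph{(A3)}, with $\|h\|\le\eta$ and $\|D_x^jf\|\le\eta$ for $0\le j\le r$, such that \eqref{fbsde} has no solution with bounded $Z$. Moreover, for some $t_*\in(0,T)$, the system
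\begin{equation}\label{pde}
\partial_tU+\tfrac12\tr(a_tD^2U)+g(DU\sigma_t)+f=0,\qquad U(T,\cdot)=h,
\end{equation}
has a bounded classical solution on $(t_*,T]\times\R^m$ such that $DU$ is bounded on $[t,T]\times\R^m$ for every $t>t_*$, while $\limsup_{t\downarrow t_*}|DU(t,0)\sigma_t|=\infty$.
\end{theorem}

The proof is in Section \ref{sec:markov}. The next theorem, proved in Section \ref{sec:path}, concerns the equation
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tg(Z_s)\,ds-\int_t^TZ_s\,dW_s .
\end{equation}

\begin{theorem}\label{thm:path}
Assume \emph{(A1)} and \emph{(A2)}. Then there is a bounded functional $\xi$ of the path of $W$, Lipschitz for the supremum norm, such that \eqref{bsde} has no solution with bounded $Z$.
\end{theorem}

Such a $\xi$ has a bounded Malliavin derivative \cite[Section 3]{CN}. So the local theorem of \cite[Section 3]{KLT} has no global version for any of these generators.

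\begin{remark}
(i) Irreducibility is generic among homogeneous polynomials of degree $p$ when $l\ge2$. Indeed, for $g^i(z)=(z_{i+1,1})^p$, with indices modulo $l$, the matrices $\partial_1g(z)$ generate the full matrix algebra. This property persists outside the zero set of a nonzero polynomial in the coefficients of $g$.

(ii) The generator $|z|^{p-1}z$, with $d=1$, is irreducible, although solutions obey a maximum principle. So is the convex generator $(|z^1|^4+c|z^2|^4,\ |z^2|^4+c|z^1|^4)$ for every $c\in(0,1)$, where $z^1,z^2$ are the rows of $z$.

(iii) Theorem \ref{thm:markov} fails in degree two. For $l=d=2$, the generator $g^i(z)=\sum_jz_{ij}z_{jj}$ is irreducible. With $\varepsilon=1$ it falls under the classical gradient estimate of \cite[Chapter VII, \S6]{LSU}.
\end{remark}

Together with the scalar theory, the two theorems give exact criteria. The remaining statements are proved in Section \ref{sec:rest}.

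\begin{corollary}\label{cor:diag}
Let $g$ be $C^1$, positively homogeneous of degree $p>2$, and completely reducible. The following are equivalent:
\begin{enumerate}[label=\emph{(\roman*)}]
\item \eqref{bsde} has a solution with bounded $Z$ for every bounded $\xi$ with bounded Malliavin derivative;
\item $g$ is diagonal.
\end{enumerate}
If $g$ is a polynomial, they are also equivalent to solvability of \eqref{fbsde} with bounded $Z$ for all $m$ and all data satisfying \emph{(A3)} with $\varepsilon=1$.
\end{corollary}

This applies whenever the matrices $\partial_jg(z)$ are symmetric, for instance when $d=1$ and $g$ is a gradient. Without complete reducibility there are further solvable systems.

\begin{proposition}\label{prop:tri}
Let $g$ be a triangular polynomial of degree at most four, and assume \emph{(A3)} with $\varepsilon=1$. Then \eqref{fbsde} has a unique solution with bounded $Z$.
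\end{proposition}

\begin{corollary}\label{cor:two}
Let $l=2$ and let $g$ be a homogeneous polynomial of degree three or four. Then \eqref{fbsde} has a solution with bounded $Z$ for all $m$ and all data satisfying \emph{(A3)} with $\varepsilon=1$ if and only if $g$ is triangular.
\end{corollary}

\begin{remark}
The proof of Theorem \ref{thm:markov} uses that $\sigma$ depends on time and that the generator does not involve $\bar Z$. It says nothing about constant $\sigma$. Neither theorem excludes solutions with unbounded $Z$. Reducible generators are classified only in the cases stated above.
\end{remark}

\section{Amplification in linear systems}\label{sec:linear}

In this section we assume (A1) and (A2). Fix $\varphi\in C_c^\infty((0,1))$ with $\varphi\ge0$ and $\int\varphi^p=1$. A \emph{move} in $\R^M$ is a triple $(z,j,k)$ with $k\in\R^M$ and $\partial_jg_0(z)\ne0$; in particular $z\ne0$. A \emph{program} of length $N$ is a sequence of moves $(z_n,j_n,k_n)$, $n=1,\dots,N$. For $\theta\in[n-1,n]$ put
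\[
z(\theta)=\varphi(\theta-n+1)z_n,\qquad \kappa(\theta)=\varphi(\theta-n+1)k_ne_{j_n}^*\in\R^{M\times d}.
\]
The program defines a real linear system for $V:[0,N]\times\R^M\to\R^l$,
\begin{equation}\label{lin}
\partial_\theta V=\mathcal LV:=Dg_0(z(\theta))\big[D_qV\,\kappa(\theta)\big].
\end{equation}
With $A_n=\partial_{j_n}g_0(z_n)$, homogeneity gives $\mathcal L=\varphi(\theta-n+1)^pA_n\langle k_n,\nabla_q\rangle$ on $[n-1,n]$. Hence the $n$-th move multiplies a wave $e^{\ii\langle\omega,q\rangle}v$ by the matrix $\exp(\ii\langle k_n,\omega\rangle A_n)$. Let $S(\theta,\theta';\omega)$ be the matrix that propagates such a wave from time $\theta'$ to time $\theta$.

\begin{lemma}\label{lem:lin}
Let $K,\nu>0$. There are $M$, a finite set of moves in $\R^M$ and a constant $C_0$ with the following property. For all large $\lambda$ there are a program of length $N\le\lambda^\nu$ made of these moves, a function $\beta:[0,N]\to[0,\infty)$, and $\R^l$-valued trigonometric polynomials $\psi_i(q)=\sum_{|\omega|\le C_0}e^{\ii\langle\omega,q\rangle}\psi_{i,\omega}$, $i=1,\dots,l$, such that:
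\begin{enumerate}[label=\emph{(\alph*)}]
\item for each $R$ there is $C_R$, independent of $\lambda$, with
\[
|S(\theta,\theta';\omega)|\le C_R\lambda^\nu e^{(\beta(\theta')-\beta(\theta))|\omega_1|}\qquad\text{for }|\omega|\le R,\ \theta'\le\theta;
\]
\item $\sum_\omega e^{\beta(0)|\omega_1|}|\psi_{i,\omega}|\le C_0\lambda^\nu$;
\item $\|\psi_i\|\le\lambda^{-K}$;
\item the solution $V_i$ of \eqref{lin} with $V_i(0,\cdot)=\psi_i$ satisfies $V_i(N,0)=e_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of nonzero matrices $\partial_jg_0(z)$, and let $\mathcal G$ be the group generated by the matrices $\exp(\ii tA)$ with $t\in\R$, $A\in\mathcal A$. A subspace of $\C^l$ is $\mathcal G$-invariant if and only if it is $\mathcal A$-invariant.

\emph{Step 1: Reduction to one direction.} It suffices to find $M_0$, a finite set of moves in $\R^{M_0}$ and $v\in\C^l\setminus\{0\}$ such that, for large $\lambda$, there are a program of length $o(\lambda^\nu)$, a function $\beta$ vanishing at its final time, and a complex trigonometric polynomial $\psi$ with bounded frequencies, with these properties: (a) and (b) hold, $\|\psi\|=o(\lambda^{-K})$, and the solution started from $\psi$ has final value $v+o(1)$ at $q=0$.

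Indeed, the real parts of the vectors in the complex span of $\mathcal Gv$ form a nonzero invariant subspace, hence all of $\R^l$. So there are $G_j\in\mathcal G$ and $c_j\in\C$ such that the vectors $\Re(c_jG_jv)$, $j=1,\dots,l$, form a basis. Put $M=M_0+l$. Write each $G_j$ as a product of factors $\exp(\ii tA)$, and turn each factor into a move with $k=te_{M_0+j}$. Append these moves to the program and extend $\beta$ by zero. This changes (a) only by a constant.

The new moves multiply a wave of frequency $(\omega',e_j)\in\R^{M_0}\times\R^l$ by $G_j$. Therefore the initial function $\Re\big(c_j\psi(q_1,\dots,q_{M_0})e^{\ii q_{M_0+j}}\big)$ produces the final value $\Re(c_jG_jv)+o(1)$ at $q=0$. Linear combinations of these $l$ functions with bounded coefficients satisfy (b)--(d).

\emph{Step 2: Some element of $\mathcal G$ has spectral radius larger than one.} Write this element as $P(1)$, where
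\[
P(\omega)=\exp(\ii\omega t_JA_J)\cdots\exp(\ii\omega t_1A_1),\qquad\omega\in\R,
\]
and let $\varrho(\omega)$ be the spectral radius of $P(\omega)$. Since $|P(\omega)|\le e^{C|\omega|}$, the number $\gamma=\sup_{\omega\ne0}|\omega|^{-1}\log\varrho(\omega)$ lies in $(0,\infty)$. Choose $\omega_0\neq0$ such that $\gamma_0=\log\varrho(\omega_0)$ is positive and
\[
\gamma|\omega_0|\le\gamma_0+\vartheta,\qquad\text{where }\vartheta=\nu\gamma_0/(K+1).
\]
Let $P(\omega_0)v=\alpha v$ with $|v|=1$ and $|\alpha|=e^{\gamma_0}$. Put $n=\lceil(K+1)\gamma_0^{-1}\log\lambda\rceil$, so that $e^{\vartheta n}\le C\lambda^\nu$. Take $M_0=1$, repeat the $J$ moves defining $P$ exactly $n$ times, and set
\[
\beta(\theta)=\gamma(n-\theta/J),\qquad\psi(q)=\alpha^{-n}e^{\ii\omega_0q}v .
\]
The final value is $v$, we have $\|\psi\|\le\lambda^{-K-1}$, and (b) follows from $e^{\gamma n|\omega_0|}|\alpha|^{-n}\le e^{\vartheta n}$.

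The resolvent of $P(\omega)$ is bounded on the circle of radius $e^{\gamma|\omega|+\vartheta}$, uniformly in $|\omega|\le R$, by compactness. Cauchy's formula gives $|P(\omega)^j|\le C_Re^{(\gamma|\omega|+\vartheta)j}$ for all $j\ge0$. This proves (a), since incomplete periods cost only a constant.

\emph{Step 3: All elements of $\mathcal G$ have spectral radius at most one.} Let $E\subset\C^l$ be a minimal nonzero invariant subspace. Its conjugate $\bar E$ is another one, and $E+\bar E=\C^l$ by (A2). By Burnside's theorem, the restrictions to $E$ of the elements of $\mathcal G$ span $\operatorname{End}(E)$. Moreover $|\tr(GG'|_E)|\le l$ for $G,G'\in\mathcal G$. Letting $G'|_E$ run through a basis of $\operatorname{End}(E)$, we see that $\mathcal G$ is bounded on $E$. The same holds on $\bar E$.

Thus $\mathcal G$ is bounded and preserves a Hermitian product, for which every $A\in\mathcal A$ is self-adjoint. If these matrices all commuted, they would have a common eigenvector with real eigenvalues, and hence a real invariant line. This contradicts (A2). So there are $A,A'\in\mathcal A$, $v\ne0$ and a real $b\ne0$ with $[A,A']v=\ii bv$. The unitary matrix
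\[
P(\omega)=e^{\ii\omega A}e^{\ii\omega A'}e^{-\ii\omega A}e^{-\ii\omega A'}=I-\omega^2[A,A']+O(|\omega|^3)
\]
satisfies $P(\omega)v=e^{-\ii b\omega^2}v+O(|\omega|^3)$.

Take $M_0>20K/\nu$, $k=\lfloor\lambda^{\nu/10}\rfloor$ and $n=k^5$. In each of the $M_0$ variables in turn, perform $n$ times the four moves defining $P$. Then (a) holds with $\beta=0$. If $|\omega_j|\le k^{-2}$ for all $j$, unitarity and telescoping give
\[
P(\omega_{M_0})^n\cdots P(\omega_1)^nv=e^{-\ii nb|\omega|^2}v+O(k^{-1}).
\]
Set
\[
\psi(q)=v\prod_{j=1}^{M_0}H(q_j),\qquad H(t)=k^{-3}\sum_{j=1}^{k^3}\exp\big(\ii(bj^2+tj)/n\big).
\]
Then (b) holds, and the final value at $q=0$ is $v+O(k^{-1})$.

Van der Corput's second derivative test \cite[Theorem 2.2]{GK} bounds an exponential sum over $L$ consecutive integers by $C(L\epsilon^{1/2}+\epsilon^{-1/2})$ if the second derivative of the phase is comparable to $\epsilon$. With $L=k^3$ and $\epsilon=k^{-5}$ it gives $\|H\|\le Ck^{-1/2}$. Hence $\|\psi\|\le Ck^{-M_0/2}=o(\lambda^{-K})$.
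\end{proof}

\section{BSDEs with Lipschitz terminal values}\label{sec:path}

We assume (A1) and (A2) and run \eqref{bsde} forwards in time. The following lemma provides controls under which the terminal value depends only weakly on the initial value, along every path.

\begin{lemma}\label{lem:block}
There are constants $T_0,\delta,c,C,\lambda_0>0$ and adapted processes $Z^y$ on $[0,T_0]$, affine in $y\in\R^l$, with the following properties for $|y|,|y'|\le\delta$. First, $|Z^y|\le C$, and $|Z^y|\ge c$ on a set of positive $dt\otimes P$-measure that does not depend on $y$. Second, for $\lambda\ge\lambda_0$,
\[
y-\int_0^{T_0}g_\lambda(Z_t^y)\,dt+\int_0^{T_0}Z_t^y\,dW_t=\Xi_\lambda(y,W),
\]
where, for all continuous paths $w,w'$,
\[
|\Xi_\lambda(y,w)|\le C,\qquad|\Xi_\lambda(y,w)-\Xi_\lambda(y',w')|\le\tfrac12|y-y'|+C\|w-w'\|.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lin} we can fix a program and a matrix $V=(V_1,\dots,V_l)$ of solutions of \eqref{lin} with $V(N,0)=I$ and $\|V(0,\cdot)\|\le1/8$. Let $\chi:\R^l\to[0,1]$ be smooth, equal to one on the unit ball and supported in the ball of radius two. For a large $L$ and $x=(x^1,x^2)\in\R^l\times\R^M$, put
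\begin{gather*}
T_0=NL,\qquad\theta=N-t/L,\qquad\sigma_t=\binom{z(\theta)}{\kappa(\theta)},\qquad X_t=\int_0^t\sigma_s\,dW_s,\\
\Phi(x)=x^1\chi\big(x^1/(2L^2)\big),\qquad \Psi(t,x)=\chi(x^1/L^2)\,V(\theta,x^2/L).
\end{gather*}
Let $u^y=\Phi+\Psi y$ and $Z^y_t=Du^y(t,X_t)\sigma_t$. Since $u^y(0,0)=y$, It\^o's formula gives the required identity with
\[
\Xi_\lambda=u^y(T_0,X_{T_0})-\int_0^{T_0}\Big(\partial_tu^y+\tfrac12\tr(\sigma\sigma^*D^2u^y)+g_\lambda(Du^y\sigma)\Big)(t,X_t)\,dt .
\]
As $\sigma$ is smooth, integration by parts expresses $X$ as a Lipschitz function of the path of $W$. For fixed $L$, it follows that $\Xi_\lambda$ is bounded and Lipschitz in the path, uniformly for $|y|\le1$ and large $\lambda$.

The derivative of $\Xi_\lambda$ with respect to $y$ in a unit direction $e$ is
\[
\Psi(T_0,X_{T_0})e-\int_0^{T_0}\Big(\partial_t\Psi e+\tfrac12\tr\big(\sigma\sigma^*D^2(\Psi e)\big)+Dg_\lambda(Du^y\sigma)[D(\Psi e)\sigma]\Big)(t,X_t)\,dt .
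\]
First replace $Dg_\lambda(Du^y\sigma)$ by $Dg_0(D\Phi\,\sigma)$. On the support of $\Psi$ we have $D\Phi\,\sigma=z(\theta)$. The terms of order $L^{-1}$ in the integrand then cancel by \eqref{lin}, and the others are $O(L^{-2})$. The whole expression is thus at most $1/8+O(L^{-1})$, and we fix $L$ so that it is at most $1/4$. By (A1), the replacement costs at most $1/4$ once $\delta$ is small and $\lambda_0$ is large.

Finally, $Z^0_t=z(\theta)$ on $\{|X^1_t|\le L^2\}$, an event of positive probability because $X_t$ is centred Gaussian. Decreasing $\delta$ gives the lower bound on $Z^y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
Since $p>2$, we can choose an integer $J$ with
\begin{equation}\label{J}
(JC+\delta)\,2^{-J(p-2)/2}\le\delta .
\end{equation}
Put $\lambda_k=2^{Jk/2}$, $\alpha_k=\lambda_k^{2-p}$, $\tau_k=\lambda_k^{2-2p}$ and $t_k=JT_0\sum_{j\ge k}\tau_j$. Fix $k_0$ with $t_{k_0}\le T$ and $\lambda_{k_0}$ large enough for Lemma \ref{lem:block}. For $k\ge k_0$, divide $[t_{k+1},t_k]$ into $J$ intervals of length $T_0\tau_k$. For a path $w$, let $w_j$ be its increment on the $j$-th interval, brought to $[0,T_0]$ by Brownian scaling.

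Write $\Xi=\Xi_{\lambda_k}$. For $|y|\le\delta\alpha_k$, set $y_0=y$ and
\[
y_j=\alpha_k\big(\Xi(y_{j-1}/\alpha_k,w_j)-\Xi(0,w_j)\big),\qquad\Lambda_k(y,w)=y_J+\alpha_k\sum_{j=1}^J\Xi(0,w_j).
\]
This is well defined because $|y_j|\le2^{-j}|y|$. From \eqref{J} and $\alpha_k\tau_k^{-1/2}=\lambda_k$ we obtain
\[
|\Lambda_k|\le\delta\alpha_{k-1},\qquad|\Lambda_k(y,w)-\Lambda_k(y',w')|\le2^{-J}|y-y'|+10CJ\lambda_k\|w-w'\| .
\]
Hence the maps $\Lambda_k(\cdot,w)$ can be composed, and the limits
\[
y^{(k)}=\lim_{k'\to\infty}\Lambda_k\circ\Lambda_{k+1}\circ\dots\circ\Lambda_{k'}(0)
\]
exist uniformly in $w$. The functional $y^{(k)}$ depends only on the path up to time $t_k$, and $y^{(k)}=\Lambda_k(y^{(k+1)})$. Moreover $\xi:=y^{(k_0)}-(T-t_{k_0})g(0)$ is bounded, with Lipschitz constant at most
\[
10CJ\sum_{k\ge k_0}2^{-J(k-k_0)}\lambda_k<\infty .
\]

On the $j$-th subinterval of $[t_{k+1},t_k]$, let $Z$ be $\lambda_kZ^{y_{j-1}/\alpha_k}$, with time rescaled and driven by the rescaled increment $W_j$, where $y_0=y^{(k+1)}$. Let $Z=0$ after $t_{k_0}$. Since $\tau_k\lambda_k^p=\lambda_k\tau_k^{1/2}=\alpha_k$, the integral of $-g(Z)\,dt+Z\,dW$ over this subinterval is
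\[
\alpha_k\Xi(y_{j-1}/\alpha_k,W_j)-y_{j-1}=\alpha_k\Xi(0,W_j)+y_j-y_{j-1}.
\]
The integral over $[t_{k+1},t_k]$ is therefore $y^{(k)}-y^{(k+1)}$.

We have thus constructed, on each interval $[t_k,T]$, a solution of \eqref{bsde} with bounded $Z$. A solution on $[0,T]$ with bounded control process would coincide with it on all these intervals. This is impossible, because $|Z|\ge c\lambda_k$ on a set of positive measure for every $k\ge k_0$.
\end{proof}

\section{Markovian FBSDEs}\label{sec:markov}

In Sections \ref{sec:layer} and \ref{sec:glue} we assume (A1$'$) and (A2), and we fix $\varepsilon$ and $\nu=10^{-4}/p$. We reverse time, $s=T-t$, and write
\[
F_s(u)=\tfrac12\tr(a_sD^2u)+g(Du\,\sigma_s).
\]
We shall construct $\sigma$ and $u$ such that $Du\,\sigma$ blows up while $f:=\partial_su-F_s(u)$ stays small.

Let $\B(R)$ be the space of bounded functions on $\R^m$ whose Fourier transform is supported in the ball of radius $R$, with the supremum norm. Radii add under multiplication, and Bernstein's inequality gives $\|Dv\|\le CR\|v\|$ on $\B(R)$. If $v,v'\in\B(R)$ and $\|Dv\|,\|Dv'\|\le A$ with $A\ge1$, then $F_s(v)\in\B(pR)$ and
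\begin{equation}\label{F}
\|F_s(v)\|\le C(R+A^{p-1})A,\qquad\|F_s(v)-F_s(v')\|\le C(R+A^{p-1})\|Dv-Dv'\| .
\end{equation}

\subsection{One layer of the cascade}\label{sec:layer}

Write $x=(x^1,x^2,x^3)\in\R^l\times\R^M\times\R^l=\R^m$. We call $u_0:\R^m\to\R^l$ \emph{$\lambda$-admissible} if
\begin{gather*}
u_0\in\B(\lambda^{1.12+2\nu}),\qquad\|Du_0\|\le\lambda^{1+2\nu},\\
|D_{x^1}u_0(0)-\lambda I|\le\lambda/2,\qquad|D_{x^2}u_0(0)|\le\lambda,
\end{gather*}
or if the same holds with $x^3$ in place of $x^1$.

\begin{proposition}\label{prop:layer}
For every integer $K\ge1$ there are $M$ and $\lambda_*$ with the following property. Let $\lambda\ge\lambda_*$ and let $u_0$ be $\lambda$-admissible. Then there are $\tau\in[\lambda^{-2p},\lambda^{-3}]$, a smooth $\sigma:[0,\tau]\to\R^{m\times d}$ vanishing at both endpoints with $|\sigma|\le\lambda^{-\nu/2}$, and $u\in C^1([0,\tau];\B(\lambda^{3/2}))$, such that:
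\begin{enumerate}[label=\emph{(\roman*)}]
\item $\|u(0)-u_0\|\le\lambda^{-K}$ and $\|\partial_su-F_s(u)\|\le\lambda^{-K}$;
\item $\|u(s)-u_0\|\le\lambda^{-0.1}$ and $\|Du(s)\|\le\lambda^{1.3}$ for all $s$;
\item $u(\tau)$ is $\lambda^{5/4}$-admissible;
\item $\sup_s|Du(s,0)\sigma_s|\ge\lambda^{1/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By symmetry we treat the case of $x^1$. Apply Lemma \ref{lem:lin} with $K$, $\nu$ and $\lambda$, and put $n=200(K+p+1)$. Below, constants may depend on $g$, $K$ and $M$, but not on $\lambda$ or $u_0$, and $\lambda$ is large. Set
\[
\mu=\lambda^{1-\nu},\qquad\delta=\lambda^{-0.01},\qquad t_0=\lambda^{-0.14}\mu^{-p},\qquad\tau=Nt_0,\qquad\theta=s/t_0 .
\]
With $P=D_{x^1}u_0(0)$ and $Q=D_{x^2}u_0(0)$, define
\[
\tilde\sigma(\theta)=\begin{pmatrix}P^{-1}\big(\lambda z(\theta)-Q\kappa(\theta)\big)\\ \kappa(\theta)\\0\end{pmatrix},\qquad\sigma_s=\lambda^{-\nu}\tilde\sigma(\theta).
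\]
Then $|\tilde\sigma|\le C$ and $Du_0(0)\sigma_s=\mu z(\theta)$. The assertions about $\tau$ and $\sigma$ follow.

\emph{Step 1: Evolution of $u_0$.} Put $R=\lambda^{1.12+2\nu}$ and $A=2\lambda^{1+2\nu}$. Then $R\le A^{p-1}$ and
\[
\tau RA^{p-1}\le C\lambda^{-0.02+(3p+1)\nu}=o(\lambda^{-0.019}).
\]
Define $v^0=u_0$ and $v^{j+1}(s)=u_0+\int_0^sF_{s'}(v^j(s'))\,ds'$ for $j<n$, so that $v^j(s)\in\B(p^jR)$. By \eqref{F}, Bernstein's inequality and induction,
\[
\|Dv^{j+1}-Dv^j\|\le\lambda^{-0.019(j+1)}A,\qquad\|Dv^{j+1}\|\le A .
\]
The function $v=v^n$ has residual $\partial_sv-F_s(v)=F_s(v^{n-1})-F_s(v^n)$. Therefore
\begin{equation}\label{v}
\|v-u_0\|\le\lambda^{-0.13},\qquad\|Dv-Du_0\|\le\lambda^{0.99},\qquad\|\partial_sv-F_s(v)\|\le\lambda^{p+1-0.019n}.
\end{equation}

\emph{Step 2: The equation for the new layer.} We seek $u=v+w$, where
\[
w(s,x)=\lambda^{-0.15}V(\theta,q,\zeta),\qquad q=\lambda^{1.14}x^2,\qquad\zeta=(\lambda^{1.13}x^1,\lambda^{1.13}x^2,\lambda^{1.4}x^3).
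\]
We treat $q\in\R^M$ and $\zeta=(\zeta^1,\zeta^2,\zeta^3)\in\R^m$ as independent variables of $V$. Because the third block of $\sigma$ vanishes,
\[
Dw\,\sigma_s=\mu\delta\,\mathcal EV,\qquad\mathcal EV:=D_qV\kappa+\delta D_\zeta V\tilde\sigma .
\]
Define $b$ by $Dv(s,x)\sigma_s=\mu\big(z(\theta)+b(\theta,\zeta)\big)$. We have $|x|\le\lambda^{-1.13}|\zeta|$ and $\|D^2u_0\|\le CRA$. Together with \eqref{v}, this gives
\begin{equation}\label{b}
b(\theta,\cdot)\in\B(1),\qquad|b|\le C\lambda^{2\nu},\qquad|b|\le C\delta\lambda^{4\nu}\langle\zeta\rangle .
\end{equation}
Since $\lambda^{-0.15}/t_0=\delta\mu^p$, we obtain the identity
\begin{equation}\label{res}
\partial_sw-F_s(v+w)+F_s(v)=\delta\mu^p\big(\partial_\theta V-\mathcal LV-\mathcal N(V)\big),
\end{equation}
where
\[
\mathcal N(V)=\mathcal DV+\delta^{-1}\big(g_\mu(z+b+\delta\mathcal EV)-g_\mu(z+b)\big)-Dg_0(z)[D_qV\kappa]
\]
and $\mathcal D$ is the operator $\frac{t_0}2\tr(a_sD_x^2)$ written in the variables $(q,\zeta)$. The coefficients of $\mathcal D$ are at most
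\[
Ct_0\lambda^{2.8}=C\lambda^{2.66-p+p\nu}\le\delta,
\]
because $p\ge3$. Taylor's formula for the polynomial $g_\mu$ gives
\begin{align*}
\mathcal N(V)={}&\mathcal DV+\big(Dg_\mu(z+b)-Dg_0(z)\big)[D_qV\kappa]+\delta Dg_\mu(z+b)[D_\zeta V\tilde\sigma]\\
&+\sum_{k=2}^p\frac{\delta^{k-1}}{k!}D^kg_\mu(z+b)[\mathcal EV,\dots,\mathcal EV].
\end{align*}
The coefficients of $g_\mu-g_0$ are $O(1/\mu)$. By \eqref{b}, each component of $\mathcal N(V)$ is thus a sum of boundedly many terms of the following form: a product of between one and $p$ derivatives of components of $V$, multiplied by a coefficient $c(\theta,\zeta)$ with
\begin{equation}\label{c}
c(\theta,\cdot)\in\B(p),\qquad|c|\le C\delta\lambda^{2p\nu}\langle\zeta\rangle .
\end{equation}

\emph{Step 3: An approximate solution.} We work with finite sums
\[
V=\sum_{|\omega|\le R_1}e^{\ii\langle\omega,q\rangle}V_\omega(\theta,\zeta),
\]
where $V_\omega(\theta,\cdot)$ is a Schwartz function in $\B(R_1)$ depending continuously on $\theta$. Only $n+1$ applications of $\mathcal N$ will be needed, so $R_1$ can be taken independent of $\lambda$. Put
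\[
\|V\|_j=\sup_\theta\sum_\omega e^{\beta(\theta)|\omega_1|}\sup_\zeta\,\langle\zeta\rangle^j|V_\omega(\theta,\zeta)|,\qquad j\ge0 .
\]
Since $\beta\ge0$, we have $\|V\|\le\|V\|_0$ and $\|VV'\|_j\le\|V\|_j\|V'\|_0$ for products of components. Derivatives in $q$ are bounded operators in these norms. So are derivatives in $\zeta$, because on $\B(R_1)$ they are convolutions with fixed Schwartz functions. By \eqref{c}, if $\|V\|_0,\|V'\|_0\le C\lambda^{2\nu}$, then
\begin{equation}\label{N}
\|\mathcal N(V)-\mathcal N(V')\|_j\le C_j\,\delta\lambda^{(4p-2)\nu}\|V-V'\|_{j+1}.
\end{equation}
Let $\mathcal IH$ solve $(\partial_\theta-\mathcal L)\mathcal IH=H$ with zero initial value, so that
\[
(\mathcal IH)_\omega(\theta,\zeta)=\int_0^\theta S(\theta,\theta';\omega)H_\omega(\theta',\zeta)\,d\theta'.
\]
Lemma \ref{lem:lin}(a) and $N\le\lambda^\nu$ give $\|\mathcal IH\|_j\le C\lambda^{2\nu}\|H\|_j$.

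Fix a real Schwartz function $\chi\in\B(1)$ with $\chi(0)=1$, and define the real functions
\[
V^0=\sum_{i=1}^l\zeta^3_i\,\chi(\zeta)\,V_i(\theta,q),\qquad V^{k+1}=V^0+\mathcal I\mathcal N(V^k)\quad(k<n).
\]
By Lemma \ref{lem:lin}(a) and (b), $\|V^0\|_j\le C_j\lambda^{2\nu}$. Now $\mathcal N(0)=0$ and $\delta\lambda^{4p\nu}=\lambda^{-0.0096}$. Hence \eqref{N} and induction yield
\[
\|V^{k+1}-V^k\|_j\le C_j\lambda^{2\nu-0.0096(k+1)}\qquad\text{for all }j\text{ and }k<n .
\]
Take $V=V^n$. Then $\partial_\theta V-\mathcal LV-\mathcal N(V)=\mathcal N(V^{n-1})-\mathcal N(V^n)$, and so
\begin{equation}\label{V}
\|V\|_0\le C\lambda^{2\nu},\qquad\|V-V^0\|_0\le\lambda^{-0.009},\qquad\|\partial_\theta V-\mathcal LV-\mathcal N(V)\|\le\lambda^{-0.009n}.
\end{equation}

\emph{Step 4: Conclusion.} By \eqref{v}, \eqref{res} and \eqref{V},
\[
\|\partial_su-F_s(u)\|\le\lambda^{p+1-0.019n}+\lambda^{p-0.009n}\le\lambda^{-K}.
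\]
At $s=0$ we have $v=u_0$ and $V=V^0$. Lemma \ref{lem:lin}(c) gives $\|u(0)-u_0\|\le C\lambda^{-0.15-K}$, which proves (i).

Put $\lambda'=\lambda^{5/4}$. By \eqref{v} and \eqref{V},
\begin{gather*}
u(s)\in\B(C\lambda^{1.4})\subset\B\big((\lambda')^{1.12+2\nu}\big)\subset\B(\lambda^{3/2}),\\
\|u-u_0\|\le\lambda^{-0.13}+C\lambda^{-0.15+2\nu},\qquad\|Du\|\le A+C\lambda'\lambda^{2\nu}\le(\lambda')^{1+2\nu}.
\end{gather*}
This proves (ii). By Lemma \ref{lem:lin}(d), $D_{\zeta^3}V^0(N,0,0)=I$. Hence
\[
D_{x^3}u(\tau,0)=\lambda'\big(I+O(\lambda^{-0.009})\big)+O(A),\qquad|D_{x^2}u(\tau,0)|\le A+C\lambda^{0.99+2\nu}.
\]
Since $A=o(\lambda')$, we obtain (iii), with $x^3$ in place of $x^1$.

Finally, $Du(s,0)\sigma_s=\mu\big(z(\theta)+O(\delta\lambda^{4\nu})\big)$ by \eqref{b} and \eqref{V}. The moves come from a fixed finite set, so $\sup_\theta|z(\theta)|$ is bounded away from zero. This proves (iv).
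\end{proof}

\subsection{Proof of Theorem \ref{thm:markov}}\label{sec:glue}

\emph{Step 1: Iteration.} Take $K=4p+3r+8$, a large $\lambda_0$, and $\lambda_{k+1}=\lambda_k^{5/4}$. With $\chi$ as above, the function $\lambda_0x^1\chi(\lambda_0^{1.12}x)$ is $\lambda_0$-admissible and has supremum norm $O(\lambda_0^{-0.12})$. Starting from it, apply Proposition \ref{prop:layer} repeatedly. We obtain consecutive intervals $[s_k,s_{k+1}]$ of lengths $\tau_k$, with $s_0=0$, and functions $u_k$ on them. For large $\lambda_0$ we have $s_\infty:=\lim s_k<T$. The volatilities join to a continuous function $\sigma$ that tends to zero at $s_\infty$, and we extend it by zero.

\emph{Step 2: Pasting.} For $k\ge1$ let
\[
E_k=u_{k-1}(s_k)-u_k(s_k),\qquad E_k'=\partial_su_{k-1}(s_k)-\partial_su_k(s_k).
\]
By (i), $\|E_k\|\le\lambda_k^{-K}$. Since $\sigma_{s_k}=0$, the vector $E_k'$ is the sum of $\frac\varepsilon2\Delta E_k$ and the difference of the two residuals. Hence $\|E_k'\|\le C\lambda_k^{3-4K/5}$.

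Let $\chi_0$ be a smooth function on $[0,1]$, equal to one near $0$ and to zero near $1$. Put $u=u_0$ on $[s_0,s_1]$ and, for $k\ge1$,
\[
u=u_k+\chi_0\Big(\frac{s-s_k}{\tau_k}\Big)\big(E_k+(s-s_k)E_k'\big)\qquad\text{on }[s_k,s_{k+1}].
\]
Then $u$ is $C^1$ in time on $[0,s_\infty)$, and $f:=\partial_su-F_s(u)$ is continuous there. On $[s_k,s_{k+1}]$ we have $f(s)\in\B(p\lambda_k^{3/2})$. By (i), (ii), \eqref{F} and $\tau_k\ge\lambda_k^{-2p}$, we also have $\|f(s)\|\le C\lambda_k^{2p+3-4K/5}$. Bernstein's inequality and the choice of $K$ give
\[
\|D^jf(s)\|\le C/\lambda_k\qquad\text{for }0\le j\le r .
\]
So $f$ extends continuously by zero for $s\ge s_\infty$. For large $\lambda_0$, the functions $f$ and $h:=u(0)$ satisfy (A3) and the required bounds. By (ii), $u$ is bounded, and $Du$ is bounded on each $[0,s_k]\times\R^m$. The correction changes $Du$ by $o(1)$, so (iv) gives $\limsup_{s\uparrow s_\infty}|Du(s,0)\sigma_s|=\infty$.

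\emph{Step 3: The FBSDE.} Return to the time $t=T-s$, and put $t_*=T-s_\infty$ and $U(t,x)=u(T-t,x)$. Then $U$ solves \eqref{pde} and has the stated properties. By It\^o's formula, $U(t,X_t)$, $DU(t,X_t)\sigma_t$ and $DU(t,X_t)\bar\sigma_t$ solve the backward equation in \eqref{fbsde} on every interval $[t',T]$ with $t'>t_*$, with bounded control process.

If \eqref{fbsde} had a solution with bounded $Z$, uniqueness would give $Z_t=DU(t,X_t)\sigma_t$ almost everywhere on $(t_*,T]$. But $X_t$ is centred Gaussian, so its law charges every neighbourhood of the origin. Since $DU\sigma$ is continuous, the essential supremum of $|Z|$ would be at least $\sup_{t>t_*}|DU(t,0)\sigma_t|=\infty$. This is a contradiction. \qed

\subsection{Proofs of Proposition \ref{prop:tri} and the corollaries}\label{sec:rest}

\begin{proof}[Proof of Proposition \ref{prop:tri}]
Change coordinates so that $g^i$ depends only on the first $i$ rows of $z$, and reverse time. We construct the components $u^i$ of a bounded classical solution of \eqref{pde} one after another, with $Du^i$ bounded and Lipschitz in $x$, uniformly in time. It\^o's formula then gives the solution of \eqref{fbsde}.

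Given $u^1,\dots,u^{i-1}$, the equation for $u=u^i$ is $\partial_su=\frac12\Delta u+H(s,x,Du)$, with $H$ continuous. Every monomial of $g^i$ that involves one of the earlier rows has degree at most three in row $i$. Hence
\[
|H(s,x,0)|\le C_1,\qquad|H(s,x,\pi)-H(s,x',\pi)|\le C_1|x-x'|(1+|\pi|^3).
\]
Let $H_n$ be $H$ composed with the projection of $\pi$ onto the ball of radius $n$. It satisfies the same bounds, and it is bounded and Lipschitz in $(x,\pi)$. Picard iteration and the gradient estimate for the heat semigroup give a solution $u$ of the equation with $H_n$, whose gradient is bounded and Lipschitz in $x$. In particular $u$ is classical. The maximum principle gives $\|u\|\le C_2:=\|h^i\|+C_1T$. It remains to bound $Du$ independently of $n$, for which we use the doubling argument of Ishii and Lions \cite{IL}; compare \cite{PoP}.

Let $\phi(\rho)=\int_0^\rho(c^2+C_1t^2)^{-1/2}dt$, so that $\phi''=-C_1\rho(\phi')^3$. Choose $\rho_0>0$, and then $c>0$, so small that $\phi'\ge\max(1,\|Dh^i\|)$ on $[0,\rho_0]$ and $\phi(\rho_0)>2C_2$. We claim that $u(s,x)-u(s,x')\le\phi(|x-x'|)$ whenever $|x-x'|\le\rho_0$.

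Otherwise, for some $\vartheta>0$ and all small $\epsilon>0$, the function
\[
u(s,x)-u(s,x')-\phi(|x-x'|)-\vartheta s-\epsilon\big(\langle x\rangle+\langle x'\rangle\big)
\]
has a positive maximum on $\{|x-x'|\le\rho_0\}$. At a maximum point, $s>0$ and $\rho=|x-x'|\in(0,\rho_0)$. With $e=(x-x')/\rho$, both gradients of $u$ equal $\phi'(\rho)e+O(\epsilon)$. Second variations in the directions $(e,-e)$ and $(e',e')$, $e'\perp e$, give
\[
\Delta u(s,x)-\Delta u(s,x')\le4\phi''(\rho)+O(\epsilon).
\]
Subtracting the equations at the two points, we get
\[
\vartheta\le2\phi''(\rho)+2C_1\rho\,\phi'(\rho)^3+C_n\epsilon=C_n\epsilon,
\]
which is false for small $\epsilon$. Thus $\|Du\|\le1/c$, and we take $n>1/c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:diag}]
Let $\R^l=\bigoplus_kE_k$ with $E_k$ minimal invariant. The $E_k$-component of $g$ has zero derivative in the directions of the other summands. So the system splits into independent blocks, each with an irreducible homogeneous generator.

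If some $E_k$ has dimension at least two, apply Theorem \ref{thm:path} or Theorem \ref{thm:markov} to that block, with zero data in the other blocks. A solution of the full system with bounded $Z$ would project to one of the block. Hence both solvability statements fail.

Otherwise $g$ is diagonal. For a diagonal $g$ the system consists of scalar equations. By \cite[Theorem 2.2]{CN}, a scalar BSDE with a locally Lipschitz generator $g(z)$ has a solution with bounded control process whenever its terminal value has a bounded Malliavin derivative. This gives (i). It also solves \eqref{fbsde}: apply it with the Brownian motion $(W,B)$ and the terminal value $h(X_T)+\int_0^Tf_s(X_s)\,ds$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
If $g$ has an invariant line, take this line as the second coordinate axis. Then $g^1$ does not depend on the second row of $z$, so $g$ is triangular and Proposition \ref{prop:tri} applies. Otherwise $g$ is irreducible, hence not triangular, and Theorem \ref{thm:markov} applies.
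\end{proof}

\end{document}
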